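\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\intr}{int}

\begin{document}
\title[Comparison for the PME without positivity]{The comparison principle for the porous medium equation without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a comparison principle for $u_t=\Delta u^m$ in arbitrary bounded open sets of $\R^{n+1}$ in which the supersolution may vanish on the boundary. For $1<m\le(5+4\sqrt2)/7$ it removes the positivity assumption from a theorem of Avelin and Lukkari, and for $1<m<2$ it gives uniqueness for nonnegative Lipschitz boundary values. For $n\ge2$ we show that positivity cannot simply be dropped when $m\ge1.92$. When $m\ge2.7$, uniqueness fails even for smooth initial values and zero lateral values, and the exponent in our energy condition is optimal.
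\end{abstract}

\maketitle

\section{Introduction}

This paper concerns nonnegative solutions of the porous medium equation (PME)
\begin{equation}\label{pme}
\partial_tu-\Delta u^m=0,\qquad m>1.
\end{equation}
The diffusivity $mu^{m-1}$ vanishes with the solution, and neither sums with constants nor multiples of solutions are solutions. The general theory is presented in \cite{DK,V}.

In a space-time cylinder, a subsolution $u$ lies below a supersolution $v$ if it does so on the parabolic boundary; see \cite{V,KLL}. Obstacle problems and Perron's method call for the same statement in a general open set $E\subset\R^{n+1}$. Abdulla \cite{Ab} obtained it under regularity conditions on $\partial E$. Avelin and Lukkari \cite{AL} needed no regularity. They assumed instead that $u$ is a continuous solution, that $\nabla u^m,\nabla v^m\in L^2(E)$, and that $v>0$ on the non-cylindrical part of $\partial E$. Bj\"orn, Bj\"orn, Gianazza and Siljander \cite{BBGS} replaced the energy assumption by a strict inequality on the boundary, which again forces $v>0$ there. For fast diffusion, Moring and Scheven \cite{MS} circumvented positivity in the obstacle problem by using the structure of the positivity set. For $m>1$, none of these results covers the homogeneous Dirichlet problem in a rough moving domain.

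We allow $v$ to vanish. Our main result is that comparison holds in every bounded open set as soon as $\nabla v^{\gamma_m}$ is square integrable over $\{u>v\}$, where
\begin{equation}\label{gamma}
\gamma_m=\frac m2+\frac12\max_{\tau\ge0}\Big(\tau^2-\frac{m-1}2(\tau+\tau^3)\Big).
\end{equation}
Here $\gamma_m=m/2$ for $m\ge2$, while $\gamma_m\ge m$ for
\[
m\le m_*=\frac{5+4\sqrt2}7=1.522\ldots
\]
Thus for $m\le m_*$ the positivity assumption of \cite{AL} can be deleted. The proof regularizes a convex function of the pair $(u,v)$ so that it vanishes near $\partial E$. As in \cite{AL}, this produces an error term which is controlled by an energy. For $m<2$ the function is $(u^\alpha-v^\alpha)_+^p$, taken from the contraction family discovered by Chmaycem, Jazar and Monneau \cite{CJM}.

As an application we treat the Dirichlet problem. For $1<m<2$ and nonnegative Lipschitz boundary values, comparison holds in every bounded open set without any energy assumption.

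We then show that the full elliptic comparison principle is false, even for finite energy. Let $n\ge2$. For every $m\ge1.92$ there are two different solutions, continuous in $\overline E$ and equal on $\partial E$, with $\nabla u^m,\nabla v^m\in L^2(E)$. For $m\ge2.7$ they can be chosen with smooth initial values, with zero values on the rest of the boundary, and with $\nabla u^\gamma,\nabla v^\gamma\in L^2(E)$ for all $\gamma>m/2$. In this range \eqref{gamma} is therefore sharp. The examples rest on the observation that a suitably arranged sink lowers a solution more when the diffusivity is larger. We leave open the finite energy question for $m_*<m<1.92$, the case of Lipschitz data for $2\le m<2.7$, and the existence of such examples for $n=1$.

Section~\ref{prel} collects the background. The comparison principle is proved in Section~\ref{comp} and applied to Lipschitz data in Section~\ref{lip}. Section~\ref{sinks} studies instantaneous sinks, and Section~\ref{fail} uses them to build the counterexamples.

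\section{Weak subsolutions and supersolutions}\label{prel}

Throughout, $\Omega\subset\R^n$ is bounded and open, $\Omega_T=\Omega\times(0,T)$, and $E\subset\Omega_T$ is open. We write $\xi=(x,t)$ and
\[
k=m-1,\qquad a(s)=ms^k.
\]

\begin{definition}
A function $v\ge0$ with $v^m,\nabla v^m\in L^2_{loc}(E)$ is a \emph{weak supersolution} if $\partial_tv\ge\Delta v^m$ in the sense of distributions. The opposite inequality defines \emph{weak subsolutions}, and equality defines \emph{weak solutions}.
\end{definition}

We put $\nabla v^\gamma=\frac\gamma mv^{\gamma-m}\nabla v^m$ on $\{v>0\}$ and $\nabla v^\gamma=0$ elsewhere. The next three lemmas are standard, and we include the short proofs. The first goes back to Alt and Luckhaus \cite{AltL}.

\begin{lemma}\label{chain1}
Let $h\ge0$ be bounded, Lipschitz and monotone, and let $H'(s)=h(s^m)$. A weak supersolution $v$ satisfies
\[
\partial_tH(v)\ge\dv\big(h(v^m)\nabla v^m\big)-\nabla h(v^m)\cdot\nabla v^m.
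\]
For weak subsolutions the inequality is reversed.
\end{lemma}

\begin{proof}
Average the differential inequality between the times $t-\tau$ and $t$, and test with $\eta h(v^m(t))$, where $0\le\eta\in C_0^\infty(E)$. Since $H$ is convex or concave,
\[
h(v^m(t))\big(v(t)-v(t-\tau)\big)-\big(H(v(t))-H(v(t-\tau))\big)
\]
has a fixed sign. Choose the sign of $\tau$ so that this quantity, divided by $\tau$, may be discarded, and let $\tau\to0$.
\end{proof}

Letting $h$ tend to a step function, we see that $\min(v,M)$ is a supersolution if $v$ is, and that $\max(u,\eps)$ is a subsolution if $u$ is.

\begin{lemma}\label{local}
If $v$ is a bounded weak supersolution and $\beta>k/2$, then $\nabla v^\beta\in L^2_{loc}(E)$, and this is the weak gradient of $v^\beta$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{chain1} with $h(s)=(s+\delta)^{-\nu}$, $0<\nu<1/m$, and test with $\eta^2$. As $H(v)$ is bounded independently of $\delta$, Young's inequality bounds $\int\eta^2(v^m+\delta)^{-1-\nu}|\nabla v^m|^2$ independently of $\delta$. This gives the claim for $\beta=m(1-\nu)/2$, and hence for all larger $\beta$.
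\end{proof}

\begin{lemma}\label{chain2}
For $i=1,2$ let $w_i$ be bounded, with $\partial_tw_i\le\dv\Xi_i+R_i$, where $\nabla w_i,\Xi_i\in L^2_{loc}$ and $R_i\in L^1_{loc}$. Let $F$ be $C^2$ and nondecreasing in each variable on a closed rectangle containing the range of $w=(w_1,w_2)$. Then
\[
\partial_tF(w)\le\sum_i\Big(\dv\big(F_i(w)\Xi_i\big)-\nabla F_i(w)\cdot\Xi_i+F_i(w)R_i\Big),\qquad F_i=\partial_iF.
\]
\end{lemma}

\begin{proof}
Mollify in space and time, apply the classical chain rule, and pass to the limit.
\end{proof}

In Sections~\ref{sinks} and~\ref{fail} we use the classical theory of bounded solutions on the circle $\T=\R/\mathbb Z$ and in cylinders with Lipschitz base \cite{AltL,DK,V}. The Cauchy--Dirichlet problem is uniquely solvable there, the comparison principle holds, and two solutions satisfy
\begin{equation}\label{kato}
\partial_t(u-v)_+\le\Delta(u^m-v^m)_+.
\end{equation}
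In particular $\int_\T(u-v)_+\,dx$ is nonincreasing. Bounded families of solutions are locally equi-H\"older continuous \cite{DF}. Together with uniqueness, this shows that if bounded initial values on $\T$ converge weakly$^*$, then the solutions converge locally uniformly at later times.

\section{Comparison without positivity}\label{comp}

In this section $u$ is a bounded upper semicontinuous weak subsolution in $E$, $v$ is a lower semicontinuous weak supersolution in $E$, and
\begin{equation}\label{bc}
\limsup_{E\ni\xi\to\xi_0}\big(u(\xi)-v(\xi)\big)\le0\qquad\text{for all }\xi_0\in\partial E\cap\{t<T\}.
\end{equation}
After truncation we may assume that $v$ is bounded. By \eqref{bc}, the set $\{u\ge v+\eps,\ t\le T'\}$ is a compact subset of $E$ whenever $\eps>0$ and $T'<T$. Functions supported in $\{u>v\}$ are extended by zero outside $E$.

We fix a smooth nondecreasing $\omega$ with $\omega=0$ on $(-\infty,1]$, $\omega>0$ on $(1,\infty)$ and $\omega=1$ on $[2,\infty)$. By $\chi$ we denote any smooth nonincreasing function of $t$ with $0\le\chi\le1$ which vanishes near $T$.

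\begin{theorem}\label{thm1}
Let $m>1$. If $\nabla v^{m/2}\in L^2(S\cap\{u>v\})$ for every compact $S\subset\Omega_T$, then $u\le v$ a.e.\ in $E$.
\end{theorem}

\begin{proof}
Let $G(s)=\int_0^s\omega(r/\eps)\,dr$ and $H=G+2\eps-G(2\eps)$, so that $\max(s,\eps)\le H(s)\le s+2\eps$ for $s\ge0$. By Lemma~\ref{chain1}, $w=\max(u,\eps)-H(v)$ satisfies $\partial_tw\le\dv\Xi+R$ with
\[
\Xi=\nabla\max(u,\eps)^m-a(v)\nabla H(v),\qquad R=H''(v)a(v)|\nabla v|^2.
\]
Lemma~\ref{chain2} gives
\begin{equation}\label{Gw}
\partial_tG(w)\le\dv\big(G'(w)\Xi\big)-G''(w)\nabla w\cdot\Xi+G'(w)R.
\end{equation}
All terms vanish outside $\{u\ge v+\eps,\ u\ge2\eps\}$, so \eqref{Gw} holds in the whole of $\Omega_T$.

Put $\theta_\eps=(\eps/v)\one_{\{u>v>\eps\}}$. Then $0\le\theta_\eps\le1$, $\theta_\eps\to0$ pointwise, and $G'(w)R\le C\theta_\eps|\nabla v^{m/2}|^2$. Where $G''(w)\ne0$ we have $\Xi=a(u)\nabla w+(a(u)-a(v))\nabla H(v)$ and $v<u<v+4\eps$. Since $\nabla H(v)=0$ unless $v>\eps$,
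\[
-G''(w)\nabla w\cdot\Xi\le G''(w)\frac{(a(u)-a(v))^2}{4a(u)}|\nabla H(v)|^2\le C\theta_\eps|\nabla v^{m/2}|^2.
\]
Finally, with $\Phi=\int_0^uG'(s-H(v))a(s)\,ds$,
\[
|G'(w)\Xi-\nabla\Phi|=\Big|\int_0^uG''(s-H(v))\big(a(s)-a(v)\big)ds\Big|\,|\nabla H(v)|\le C\theta_\eps|\nabla v^{m/2}|.
\]
Letting $\eps\to0$ in \eqref{Gw}, we obtain \eqref{kato} in $\Omega_T$ by dominated convergence.

By \eqref{bc}, both $(u-v)_+$ and $(u^m-v^m)_+$ tend to zero at the parabolic boundary of $\Omega_T$, uniformly for $t\le T'<T$. Hence $x\mapsto\int_0^T\chi\,(u^m-v^m)_+\,dt$ is subharmonic in $\Omega$ in the sense of distributions and tends to zero at $\partial\Omega$. It therefore vanishes a.e.
\end{proof}

If $v>0$ on a compact set $K$ and $\nabla v^m\in L^2$, then $\nabla v^{m/2}$ is square integrable near $K$. In view of Lemma~\ref{local}, Theorem~\ref{thm1} thus contains \cite[Theorem~3.1]{AL} and, for bounded sets, the main assertion of \cite[Theorem~3.2]{AL}. The hypothesis is also automatic if \eqref{bc} is strict, as in \cite{BBGS}. For $m<2$ we can do better.

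\begin{theorem}\label{thm2}
Let $1<m<2$ and $\gamma=\gamma_m$. If $\min(|\nabla u^\gamma|,|\nabla v^\gamma|)\in L^2(\{u>v\})$, then $u\le v$ a.e.\ in $E$.
\end{theorem}

\begin{proof}
The cubic in \eqref{gamma} has a positive value and a positive derivative at $1$, so its maximum is positive and is attained at some $\tau>1$. Set
\[
c=\frac1{1+\tau^2},\qquad\nu=\frac{2\tau}{1+\tau^2},\qquad\alpha=\frac k\nu,\qquad p=1+\frac{1-\alpha}{\alpha c}.
\]
Then $(1-\alpha)\tau^2=2\gamma-m>0$, and so
\[
c<\tfrac12,\qquad\nu^2=4c(1-c)<1,\qquad k<\alpha<1,\qquad p>1,\qquad\alpha p+k=2\gamma.
\]
Fix an integer $N$ with $(1-\nu)(N-1)\ge2\nu+p$. Let $G(s)=0$ for $s\le\eps$ and $G'(s)=s^{p-1}\omega(s/\eps)^N$ for $s>\eps$. Write $X=u^\alpha$, $Y=v^\alpha$ and $s=X-Y$, and note that $s\ge\eps$ implies $u-v\ge\eps^{1/\alpha}$.

Apply Lemma~\ref{chain2} to the pair $(\max(u,\eps^{1/\alpha}/2),-v)$ and the function $G(u^\alpha-(v+\delta)^\alpha)$, and test with $\chi$. The gradient terms are supported in a fixed compact subset of $E\cap\{u\ge\eps^{1/\alpha}\}$. Uniformly in $\delta$, they are bounded by a multiple of
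\[
|\nabla u|^2+|\nabla v^\alpha|^2+|\nabla v^{(\alpha+k)/2}|^2,
\]
which is integrable there by Lemma~\ref{local}. Letting $\delta\to0$ gives
\begin{equation}\label{GQ}
-\int_E\chi'G(s)\le-\int_E\chi Q,
\end{equation}
where
\begin{multline*}
Q=G''(s)(\nabla X-\nabla Y)\cdot\big(a(u)\nabla X-a(v)\nabla Y\big)\\
-\frac{1-\alpha}\alpha G'(s)\Big(\frac{a(u)}X|\nabla X|^2-\frac{a(v)}Y|\nabla Y|^2\Big).
\end{multline*}
On $\{v=0\}$ the terms containing $\nabla Y$ are absent.

Consider a point where $s>\eps$, and abbreviate $\omega=\omega(s/\eps)$. Put
\[
r=\frac YX,\qquad\tilde c=\frac{1-\alpha}\alpha\,\frac{G'(s)}{sG''(s)}.
\]
Then $\omega/C\le\tilde c\le c$, and $\tilde c=c$ if $s\ge2\eps$. Since $a(v)=r^\nu a(u)$,
\[
\frac Q{a(u)G''(s)}=(1-\tilde c+\tilde cr)|\nabla X|^2-(1+r^\nu)\nabla X\cdot\nabla Y+r^\nu\Big(1-\tilde c+\frac{\tilde c}r\Big)|\nabla Y|^2.
\]
This is nonnegative on $\{v=0\}$. For $r=e^{-2y}$, $y>0$, the discriminant shows that it is nonnegative provided
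\[
4\tilde c(1-\tilde c)\ge\frac{\sinh^2\nu y}{\sinh^2y}.
\]
The right-hand side is at most $\min(\nu^2,r^{1-\nu})$. This has two consequences. First, the form $Q_0$ corresponding to $G'(s)=s^{p-1}$ is nonnegative; this is the inequality behind \cite{CJM}. Second, $Q<0$ is possible only where $\eps<s<2\eps$ and $\omega\le Cr^{1-\nu}$. At such points
\begin{align*}
Q&=\omega^NQ_0+\frac N\eps\,\omega^{N-1}\omega'(s/\eps)\,s^{p-1}(\nabla X-\nabla Y)\cdot\big(a(u)\nabla X-a(v)\nabla Y\big)\\
&\ge-Cr^{2\nu+p}\eps^{p-2}\frac{(a(u)-a(v))^2}{a(v)}\min(|\nabla X|,|\nabla Y|)^2.
\end{align*}
We have $a(u)-a(v)\le(1-r)a(u)\le2\eps a(u)/X$ and $\eps<X$. Moreover, $a(u)X^{p-2}|\nabla X|^2$ is a constant multiple of $|\nabla u^\gamma|^2$, and likewise for $v$ and $Y$. Therefore
\[
Q\ge-Cr^{\nu+p}a(u)X^{p-2}\min(|\nabla X|,|\nabla Y|)^2\ge-C\min(|\nabla u^\gamma|,|\nabla v^\gamma|)^2,
\]
with $C$ independent of $\eps$. Since $\one_{\{\eps<s<2\eps\}}\to0$ pointwise, \eqref{GQ} yields $-\int_E\chi'(u^\alpha-v^\alpha)_+^p\le0$ for every $\chi$. The theorem follows.
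\end{proof}

\begin{corollary}\label{cor}
Under \eqref{bc}, each of the following conditions implies $u\le v$ a.e.\ in $E$.
\begin{enumerate}
\item $\nabla v^{\gamma_m}\in L^2(\{u>v\})$.
\item $m\le(5+4\sqrt2)/7$, and $\nabla u^m$ or $\nabla v^m$ belongs to $L^2(E)$.
\item $v$ is a weak supersolution in all of $\Omega_T$.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (1) combines the two theorems. In case (2), the choice $\tau=1+\sqrt2$ in \eqref{gamma} gives $\gamma_m\ge m$, so Theorem~\ref{thm2} applies. Case (3) follows from Lemma~\ref{local} and Theorem~\ref{thm1}.
\end{proof}

If $u$ is continuous and $v$ equals its essential lower limit at every point, these conclusions hold everywhere.

\section{Lipschitz boundary values}\label{lip}

Boundary values control the energy of a subsolution above them and that of a supersolution below them. The minimum in Theorem~\ref{thm2} lets us combine the two estimates.

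\begin{theorem}\label{thm3}
Let $1<m<2$ and let $g\ge0$ be Lipschitz on $\R^{n+1}$. Let $u$ be a bounded upper semicontinuous weak subsolution and $v$ a lower semicontinuous weak supersolution in $E$, with
\[
\limsup_{E\ni\xi\to\xi_0}u(\xi)\le g(\xi_0)\le\liminf_{E\ni\xi\to\xi_0}v(\xi)\qquad\text{for all }\xi_0\in\partial E\cap\{t<T\}.
\]
Then $u\le v$ a.e.\ in $E$. In particular, at most one weak solution in $C(\overline E)$ has the boundary values $g$.
\end{theorem}

\begin{proof}
We may assume that $v$ is bounded. Let $\sigma=1-k>0$ and $P(s)=\int_0^s\omega(r/\eps)\,dr$, so that $P(s)\le sP'(s)$. Define
\[
F(u,g)=\int_0^uP(s-g)s^{-k}\,ds,\qquad\tilde F(g,v)=\int_v^\infty P\big(g^\sigma-(s+\eps)^\sigma\big)\,ds.
\]
These vanish unless $u>g+\eps$ and $g>v+\eps$, respectively, so their products with $\chi$ have compact support in $E$. Also $-u^\sigma/\sigma\le F_g\le0\le\tilde F_g\le\sigma g^\sigma$. Apply Lemma~\ref{chain2} to $(\max(u,\eps/2),-g)$ and to $(g,-v)$, treating $\partial_tg$ as a right-hand side. This gives
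\[
\int_E\chi\,\nabla F_u\cdot\nabla u^m\le C,\qquad\int_E\chi\,\nabla\tilde F_v\cdot\nabla v^m\le C,
\]
with $C$ independent of $\eps$ and $\chi$. A direct computation shows that
\begin{align*}
\nabla F_u\cdot\nabla u^m&\ge mP'(u-g)\big(\sigma|\nabla u|^2-|\nabla g||\nabla u|\big),\\
\nabla\tilde F_v\cdot\nabla v^m&\ge m\sigma P'\big(g^\sigma-(v+\eps)^\sigma\big)\Big(\frac v{v+\eps}\Big)^k\big(|\nabla v|^2-|\nabla g||\nabla v|\big).
\end{align*}
By Young's inequality and Fatou's lemma, $\nabla u\in L^2(\{u>g\})$ and $\nabla v\in L^2(\{v<g\})$. These two sets cover $\{u>v\}$. Taking $\tau=1$ in \eqref{gamma} shows that $\gamma_m\ge1$, so Theorem~\ref{thm2} applies.
\end{proof}

\section{Instantaneous sinks on the circle}\label{sinks}

We now work on $\T$. The letters $A$ and $B$ denote finite unions of closed intervals, $\ell$ tends to zero through reciprocals of integers, and $B^\ell=\{x\in\T:x/\ell\in B\}$.

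Fix $\vartheta\in(0,1)$. A \emph{pulse} $(t,A,\delta)$ consists of a time, a set and a height $\delta>0$. Its \emph{length} is $|A|$ and its \emph{mass} is $\delta|A|$. Given finitely many pulses at distinct positive times, let $u$ and $v$ start from the same positive constant, solve \eqref{pme} between the pulses, and jump at each pulse according to
\[
u\mapsto u-\vartheta\delta\one_A,\qquad v\mapsto v-\delta\one_A.
\]
We speak of a \emph{system} if $\inf v>0$. Then $v\le u$. At the time of a pulse, $u$ and $v$ denote the values \emph{before} the jump, so they are continuous in $x$ and upper semicontinuous in $(x,t)$. The \emph{measure} of a pulse is $\delta\,dx$ on $A\times\{t\}$. The pulse \emph{lies in the window} $(c,b)$ if
\[
v(\cdot,t)-\delta>c\quad\text{and}\quad u(\cdot,t)<b\qquad\text{on }A.
\]
Our aim is to move pulses into lower windows while keeping their mass.

\begin{lemma}\label{stab}
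Let $(t_0,A,\delta)$ be a pulse of a system, and let $h=\delta_1+\dots+\delta_P<\min_Av(\cdot,t_0)$. Replace the pulse by pulses $(t_{i,\ell},A_{i,\ell},\delta_i)$, $1\le i\le P$, such that $t_0\le t_{i,\ell}\to t_0$, $A_{i,\ell}\subset A$, and $\sum_i\delta_i\one_{A_{i,\ell}}\to\delta\one_A$ weakly$^*$. For small $\ell$ we obtain a system $(u^\ell,v^\ell)$, and for $w=u,v$ the following hold.
\begin{enumerate}
\item From time $t_0$ until just after the last new pulse,
\[
w(\cdot,t_0)-h-o(1)\le w^\ell\le w(\cdot,t_0)+o(1)\quad\text{on }A.
\]
\item $w^\ell(\cdot,t)\to w(\cdot,t)$ uniformly for every $t\ne t_0$.
\item If $u<b$ on a compact set, then $u^\ell<b$ on that set for small $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a continuous $\varphi$ with $\one_A\le\varphi\le1$ and $v(\cdot,t_0)-h\varphi>0$. Solutions attain continuous initial values uniformly. By comparison and induction on $i$, we thus have $w^\ell\ge w(\cdot,t_0)-(\delta_1+\dots+\delta_i)\varphi-o(1)$ between the $i$th new pulse and the next. Comparison with the solution without these pulses gives the upper bound in (1).

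The elapsed time tends to zero, so the values just after the last new pulse converge weakly$^*$ to those just after the old pulse. Hence $w^\ell\to w$ locally uniformly for $t>t_0$, up to and including the time of the next pulse. We continue in the same way past each later pulse. This proves (2) and the positivity of $v^\ell$.

Just after any pulse, $u^\ell$ is bounded above by the solution in which that pulse is omitted. Hence $\limsup u^\ell(\xi_\ell)\le u(\xi)$ whenever $\xi_\ell\to\xi$, which gives (3).
\end{proof}

From now on, \emph{replacing} pulses means applying Lemma~\ref{stab} finitely many times, to one pulse at a time, with $\ell$ sufficiently small at each step. The new pulses can be kept arbitrarily close to the old ones. The total mass, and the values at all other pulses, change arbitrarily little. Any finite number of inequalities as in (3) can be preserved.

The following lemma about the heat equation is the source of non-uniqueness. For a finite family $(s_i,f_i)$ with $0\le s_1<s_2<\dots$ and bounded $f_i\ge0$ on $\T$, define
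\[
\E(D)=\sum_{i<j}\big\langle e^{D(s_j-s_i)\Delta}f_i,f_j\big\rangle_{L^2(\T)},\qquad D>0.
\]

\begin{lemma}\label{cell}
Let $\kappa=0.59$. There is a family $(s_i,\one_{B_i})$, $1\le i\le P$, with $\sum_i|B_i|=1$ and $m\E'(m)>\kappa\E(m)>0$.
\end{lemma}

\begin{proof}
Let $c=(4-\sqrt2)/7$ and $d^2=(1-c)/(2c)$, and put
\[
\varphi_\pm(y)=c(\cos2\pi y\pm d)^2=\tfrac12\pm2cd\cos2\pi y+\tfrac c2\cos4\pi y.
\]
Since $7c^2-8c+2=0$, we have $\int\varphi_\pm=\int\varphi_\pm^2=\frac12$. Moreover
\[
I(D):=\big\langle e^{D\Delta/4\pi^2}\varphi_+,\varphi_-\big\rangle=\tfrac14-c(1-c)e^{-D}+\tfrac{c^2}8e^{-4D}.
\]
Here $0<I(\frac12)<0.1111$ and $\frac12I'(\frac12)>0.066>\kappa I(\frac12)$. So there are $D_1<D_2$ such that the function $\Psi=I$ satisfies
\begin{equation}\label{ratio}
\Psi(D_2)>(D_2/D_1)^\kappa\,\Psi(D_1).
\end{equation}

Given a family of smooth functions, let $S=\sum\|f_i\|_2^2$. Replace every member $(s,f)$ by the two members
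\[
\big(s,\ f\varphi_+(\cdot/\ell)\big),\qquad\big(s+\ell^2/4\pi^2,\ f\varphi_-(\cdot/\ell)\big).
\]
The two new functions have a sum tending weakly to $f$, squared norms tending to $\frac12\|f\|_2^2$, and a mutual term in $\E$ tending to $\|f\|_2^2I$. In the limit $\ell\to0$, therefore, $S$ is unchanged and $\E$ becomes $\E+SI$. Start from the single member $(0,1)$ and repeat this $L$ times. We get a family with $S$ close to $1$ and $\E$ close to $LI$ at $D_1$ and $D_2$. For large $L$, the function $\E+S/2$ satisfies \eqref{ratio}.

Next approximate each $f_i$ uniformly by a sum $\eps\sum_l\one_{B_{il}}$, and place the summands at distinct times very close to $s_i$. Their mutual terms add up to approximately $\frac12\|f_i\|_2^2$. After division by $\eps$ we have a family of indicator functions, of total length $\Sigma>1$, whose $\E$ satisfies \eqref{ratio}.

Finally replace each $(s,\one_B)$ by $(\ell^2s,\one_{B^\ell\cap[0,x_\ell]})$, where $x_\ell\to1/\Sigma$ is chosen to make the total length $1$. In the limit this divides $\E$ by $\Sigma$, so \eqref{ratio} persists for small $\ell$. By the mean value theorem, $D\E'(D)>\kappa\E(D)$ for some $D$. Rescaling the times makes $D=m$.
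\end{proof}

Fix this family and put $\psi(z)=\E(mz^k)$. Then $\psi$ is smooth, $0<\psi\le P$, and for every $\beta\le\kappa k$
\begin{equation}\label{mono}
z^{-\beta}\psi(z)\ \text{ is increasing near }z=1.
\end{equation}
To \emph{refine} a pulse $(t_0,A,\delta)$ is to replace it by the pulses $(t_0+\ell^2s_i,\,A\cap B_i^\ell,\,\delta)$.

\begin{lemma}\label{refine}
Suppose that $P\delta<\frac14$ and $\frac12\le v\le u\le2$ on $A\times\{t_0\}$. Let $\mu$ be the measure of the pulse and $\mu^\ell$ that of its refinement. For $\Phi\in C^2$,
\[
\limsup_{\ell\to0}\Big|\int\Phi(v^\ell)\,d\mu^\ell-\int\big(\Phi(v)-\delta\psi(v)\Phi'(v)\big)\,d\mu\Big|\le C\delta^2\|\Phi\|_{C^2}\int d\mu,
\]
with $C$ depending only on $m$ and the fixed family. The same holds for $u$, with $\vartheta\psi$ in place of $\psi$.
\end{lemma}

\begin{proof}
Let $x_0\in\intr A$, $z=v(x_0,t_0)$ and $\ell\mathbb Z\ni x_\ell\to x_0$. By Lemma~\ref{stab}(1) and compactness, every subsequence of
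\[
\delta^{-1}\big(z-v^\ell(x_\ell+\ell y,\,t_0+\ell^2s)\big)
\]
has a further subsequence converging to a function $Z$ on $\R\times[0,s_P]$ with $0\le Z\le P$. This function starts from zero and jumps by $\one_{B_i}$ at $s_i$. Between the jumps it solves $Z_s=(\tilde aZ_y)_y$, where $\tilde a=a(z-\delta Z)=a(z)+O(\delta)$.

Let $Z^0$ be the periodic solution of the same problem with the constant coefficient $a(z)$. The difference $W=Z-Z^0$ has no jumps and solves
\[
W_s=(\tilde aW_y)_y+\big((\tilde a-a(z))Z^0_y\big)_y.
\]
Testing with $e^{-|y|}W$ and using Gronwall's lemma, we get $\|W(\cdot,s)\|_{L^2(0,1)}\le C\delta$. Now $\sum_i\int_{B_i}Z^0(y,s_i)\,dy=\psi(z)$ and $\sum_i|B_i|=1$. Taylor's formula gives
\[
\sum_i\int_{B_i}\Phi\big(z-\delta Z(y,s_i)\big)\,dy=\Phi(z)-\delta\psi(z)\Phi'(z)+O\big(\delta^2\|\Phi\|_{C^2}\big).
\]
This estimates the contribution of the period containing $x_0$. Integration over $x_0\in A$ and Fatou's lemma prove the claim. For $u$ the jumps are $\vartheta\one_{B_i}$.
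\end{proof}

\begin{lemma}\label{descent}
Let $0<\beta\le\kappa k$, $\beta\ne1$, and $\Lambda(z)=z^{1-\beta}/(1-\beta)$. There is $\lambda\in(1,\frac32)$, independent of $\vartheta$, with the following property. Suppose that $0<c'<c<b\le\lambda c'$ and
\begin{equation}\label{Lam}
\Lambda(b)-\vartheta\Lambda(c)<\Lambda(b')-\vartheta\Lambda(c').
\end{equation}
Then a pulse in the window $(c,b)$ can be replaced by pulses in the window $(c',b')$ together with some further pulses, called \emph{waste}, of arbitrarily small total length.
\end{lemma}

\begin{proof}
By the scaling $u\mapsto u/c$, $t\mapsto c^kt$, we may assume $c=1$. Let $\phi_\eta$ be the flow of $\dot z=-\psi(z)$, and define $\eta_0$ by $\phi_{\eta_0}(1)=c'$. We choose $\lambda$ so close to $1$ that \eqref{mono} holds on $[1/\lambda,\lambda]$ and that necessarily $P\eta_0<\frac18$. By \eqref{mono}, $\Lambda(\phi_{\vartheta\eta}(b))-\vartheta\Lambda(\phi_\eta(1))$ is nonincreasing for $0\le\eta\le\eta_0$. So \eqref{Lam} gives $\phi_{\vartheta\eta_0}(b)<b'$. Fix $\eta<\eta_0$ and $c'',b''$ with
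\[
c'<c''<\phi_\eta(1),\qquad\phi_{\vartheta\eta}(b)<b''<b'.
\]

Split the pulse into pulses of a small common height $\delta$ on the same set. By Lemma~\ref{stab}(1) they lie in the window $(1,b)$. Refine all of them, refine all the resulting pulses, and so on, for $N=\lfloor\eta/\delta\rfloor$ rounds. Each round lowers the minimum of $v$ over these pulses by at most $P\delta+o(1)$. Hence $\frac34<v\le u<b$ on them throughout.

Let $\mu_r$ be the measure of these pulses after $r$ rounds, and $v_r$ the corresponding solution. For smooth $\Phi$, apply Lemma~\ref{refine} in round $r$ to $\Phi\circ\phi_{(N-r)\delta}$ and add the results:
\[
\int\Phi(v_N)\,d\mu_N=\int\Phi\big(\phi_{N\delta}(v_0)\big)\,d\mu_0+O(\delta).
\]
Take $\Phi\ge0$ with $\Phi=1$ below $c''$ and $\Phi=0$ above $\phi_\eta(1)$. We find $\mu_N(\{v_N\le c''\})=O(\delta)$. In the same way $\mu_N(\{u_N\ge b''\})=O(\delta)$.

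For each resulting pulse $(t,A,\delta)$ we can therefore choose $A'\subset A$ on which $v>c''$ and $u<b''$, in such a way that $\sum\delta|A\setminus A'|=O(\delta)$. Replace the pulse by $(t,A',\delta)$, followed by a waste pulse of height $\frac12$ on a finely distributed subset of $A\setminus A'$ of density $2\delta$. For small $\delta$ this is allowed by Lemma~\ref{stab}, and the pulses $(t,A',\delta)$ lie in the window $(c',b')$. The waste has total length $O(\delta)$.
\end{proof}

\section{Failure of the comparison principle}\label{fail}

\begin{theorem}\label{thm4}
Let $n\ge2$.
\begin{enumerate}
\item[(A)] If $m\ge2.7$, there are a bounded open set $E\subset\R^n\times(0,\infty)$ and two different weak solutions $u,v\in C(\overline E)$ which vanish on $\partial E\cap\{t>0\}$ and equal the same function in $C_0^\infty(\R^n)$ on $\partial E\cap\{t=0\}$. They satisfy $\nabla u^\gamma,\nabla v^\gamma\in L^2(E)$ for every $\gamma>m/2$.
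\item[(B)] If $m\ge1.92$, there are a bounded open set $E\subset\R^{n+1}$ and two different weak solutions $u,v\in C(\overline E)$ with $u=v$ on $\partial E$ and $\nabla u^m,\nabla v^m\in L^2(E)$.
\end{enumerate}
\end{theorem}

We first construct discontinuous examples on $\T$. A \emph{reset} $(t,A,z)$ overwrites the pair $(u,v)$ on $A$, at time $t$, by a prescribed pair $z$ of nonnegative continuous functions. A \emph{scheme} is a finite set of resets at distinct positive times. Its pair $(u,v)$ starts from a common constant $g_0$ and solves \eqref{pme} between the resets. Resets come in two kinds. A \emph{free} reset assigns one and the same constant to $u$ and $v$, while an \emph{active} reset is unrestricted. Resets do not increase $L^1$ distances or their one-sided versions.

\begin{definition}
Let $\Sigma_0,\Sigma_1,\dots$ be schemes with the same $g_0$ and with pairs $(u_j,v_j)$ taking values in $[0,1]$. They are \emph{nested with gap} $\mu_0>0$ if
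\[
\int_\T(u_j-v_j)(x,T)\,dx\ge\mu_0\quad\text{for all }j,
\]
and there are compact sets $N_j\subset\T\times(0,T)$ with $N_{j+1}\subset\intr N_j$ such that:
\begin{enumerate}
\item $\Sigma_{j+1}$ arises from $\Sigma_j$ by keeping the free resets and replacing the active ones;
\item the active resets of $\Sigma_j$ and their replacements are located in $\intr N_j$;
\item $N_j$ does not meet the time level of any free reset of $\Sigma_j$.
\end{enumerate}
\end{definition}

In both cases we find nested schemes for every $T>0$, with a gap independent of $T$.

\subsection*{The schemes in case (A)}
Here $\beta=\kappa k>1$. Let $q=\lambda^{-1/3}$, $c_j=q^{j+1}$ and $b_j=q^{j-1}$, and fix $\vartheta\in(q^{2(\beta-1)},1)$. Then Lemma~\ref{descent} leads from the window $(c_j,b_j)$ to the window $(c_{j+1},b_{j+1})$.

Start from the constant $1$ with a single pulse on $\T$ of height $M<1-q$. At stage $j$ we have a system whose non-waste pulses lie in the window $(c_j,b_j)$. Denote its first component by $w_j$. By upper semicontinuity, $w_j<b_j$ on a small compact neighbourhood $N_j$ of these pulses. Apply Lemma~\ref{descent} to them inside $\intr N_j$, keeping the old waste and preserving the inequalities already obtained. Thus
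\begin{equation}\label{barA}
w_j<b_l\quad\text{on }N_l\quad\text{for all }j\ge l.
\end{equation}
We keep the total mass above $3M/4$ and the total length of the waste below $(1-\vartheta)M/4$.

To obtain $\Sigma_j$, turn each non-waste pulse into the active reset which prescribes the values just after that pulse. Turn each waste pulse into a free reset with value $0$. The latter change lowers both components, in $L^1$ by at most the length of the waste. Before the change, the final integrals differed by $1-\vartheta$ times the total mass. Hence the schemes are nested with gap $(1-\vartheta)M/2$, and $g_0=1$.

\subsection*{The schemes in case (B)}
Let $\Sigma$ be a scheme with $g_0=0$ and constant reset values. Let $\bar z=(\int u,\int v)$ after its last reset. To \emph{substitute} $\Sigma$ for a reset $(t,A,z')$ of another scheme, choose $A'\subset\intr A$ with $|A\setminus A'|$ small and positive. Perform the free reset with value $0$ on $A$ at time $t$. Then perform the resets $(t+\ell^2s,\,A'\cap B^\ell,\,z)$ for all $(s,B,z)\in\Sigma$.

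This takes a time $O(\ell^2)$. Use \eqref{kato} with cutoffs in $x$. At the end, the pair is within $o(1)$ in $L^1$ of the rescaled pair of $\Sigma$ on $A'$, of zero on $A\setminus A'$, and of its former values off $A$. By weak$^*$ continuity, the later evolution converges to the one produced by the value $\bar z\one_{A'}$ on $A$. So if $\bar z_1\ge z_1'-\delta$ and $\bar z_2\le z_2'+\delta$, then at later times
\begin{equation}\label{oneside}
\int_\T\big((u_{\rm old}-u_{\rm new})_++(v_{\rm new}-v_{\rm old})_+\big)\,dx\le2\delta+z_1'|A\setminus A'|+o(1).
\end{equation}

For constant pairs, write $z\xrightarrow Lz'$ if for every $\delta>0$ there is such a $\Sigma$ with $\bar z_1\ge z_1'-\delta$ and $\bar z_2\le z_2'+\delta$, whose active resets have the value $z$ and total length at most $L$. By substitution, $z\xrightarrow Lz'\xrightarrow{L'}z''$ implies $z\xrightarrow{LL'}z''$. A reset with non-constant value is handled by first approximating it by finitely many constant resets at nearby times.

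\begin{lemma}\label{amp}
Let $m\ge1.92$. There are $q\in(0,1)$ and $L$ with $Lq^{m+1}\le\frac12$ and $(2q,q)\xrightarrow L(3,0)$.
\end{lemma}

\begin{proof}
Since $(\kappa+\frac12)k>1$, we can choose $\beta\in(0,1)$ with $1-k/2<\beta\le\kappa k$. Let $\rho>0$ be small and $\vartheta=1-\rho$. The constants below do not depend on $\rho$.

\emph{Step 1.} Make a free reset to the value $2$, and then apply pulses on $\T$ of heights at most $\rho$ and total mass $1$. The final pair is $(1+\rho,1)$. Each pulse lies in a window $(c,b)$ with $\frac12<c<2$ and $b\le c+3\rho$, so that
\begin{equation}\label{inv}
b^{1-\beta}-\vartheta c^{1-\beta}<C_0\rho.
\end{equation}
For a suitable $C_1$, \eqref{inv} implies $b\le\sqrt\lambda\,c$ whenever $c\ge c_*:=(C_1\rho)^{1/(1-\beta)}$. We may thus apply Lemma~\ref{descent} repeatedly with $c'=c/\sqrt\lambda$, preserving \eqref{inv}, until $c_*\le c<\sqrt\lambda\,c_*$. Put $\eps=\lambda c_*$. All non-waste pulses now lie in the window $(2\eps/3,\eps)$.

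Replace each of them whose height is less than $\eps/6$ by a pulse of height $\eps/6$ on a finely distributed subset. Their total length is then at most $7/\eps$, and the values just after them satisfy $\eps/2\le z_2\le z_1\le\eps$. For such a pair we have $(2\eps,\eps)\xrightarrow1z$. Indeed, use the value $(2\eps,\eps)$ on an interval of length $\theta=(z_1-z_2)/\eps\le\frac12$ and the free value $(2z_2-z_1)/(1-\theta)$ on the rest of $\T$. Turning the pulses into resets as in case (A), and substituting, we obtain
\begin{equation}\label{step1}
(2\eps,\eps)\xrightarrow{7/\eps}(1+\rho,1).
\end{equation}

\emph{Step 2.} We let a moving front amplify the difference; compare the failure of $L^p$ contraction in \cite{V}. Let $\mathcal B\le1$ be a Barenblatt solution supported in $(-\frac12,\frac12)$ for $1\le t\le3$. Clearly $(1+\rho,1)\xrightarrow1\theta\,(1+\rho,1)$ for $0\le\theta\le1$. So length $1$ suffices to produce the pair $\mathcal B(\cdot,1)(1+\rho,1)$. One unit of time later,
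\[
v=\mathcal B(\cdot,2),\qquad u=(1+\rho)\,\mathcal B\big(\cdot,1+(1+\rho)^k\big).
\]
The front of $\mathcal B$ has positive speed, and $\mathcal B^k$ has nonzero slope there. Hence $v=0$ and $u\ge6r$ on an interval $J$, where $|J|=\rho/C$ and $r=\rho^{1/k}/C$.

Suppose that $(1+\rho,1)\xrightarrow N(y,0)$. Resetting the complement of $J$ to $(y,0)$, we get
\[
(1+\rho,1)\xrightarrow{N+1}\big(6r|J|+(1-|J|)y,\,0\big).
\]
Starting from $y=N=0$ and iterating $\lceil1/|J|\rceil$ times, we find $(1+\rho,1)\xrightarrow{C/\rho}(3r,0)$.

\emph{Step 3.} With \eqref{step1} and scaling, $(2q,q)\xrightarrow L(3,0)$ for $q=\eps/r$ and $L=C/(\eps\rho)$. Since $1/(1-\beta)>2/k$, both $q$ and
\[
Lq^{m+1}=C\rho^{\frac m{1-\beta}-\frac{2m}k}
\]
tend to zero with $\rho$.
\end{proof}

Fix one scheme from Lemma~\ref{amp}, with $\delta=\frac12$, and use rescaled copies of it. There is then a constant $C_2\ge2$ with the following property. For every $y>0$, a reset $(t,A,(2y,y))$ can be replaced, with an arbitrarily small error in \eqref{oneside}, by
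\begin{itemize}
\item the free reset with value $0$ on $A$ at time $t$,
\item free resets with values at most $C_2y$ and total length at most $C_2|A|$, and
\item active resets with value $(2qy,qy)$ and total length at most $L|A|$.
\end{itemize}

Let $g_0=0$ and $y_j=q^j/(2C_2)$. Let $\Sigma_0$ consist of one reset on $\T$ with value $(2y_0,y_0)$, and iterate this replacement with errors of sum less than $y_0/2$. Choosing small neighbourhoods $N_j$ of the active resets as we go, we get nested schemes with gap $y_0/2$. The active resets of $\Sigma_j$ have the value $(2y_j,y_j)$ and total length at most $L^j$.

We take one precaution when replacing an active reset $(t,A,\cdot)$ of $\Sigma_j$. Choose $A''\subset\intr A$ with $A'\subset\intr A''$. Let $w$ be the solution on $\T$ which starts at time $t$ from a continuous function with values in $[C_2y_j,1]$, equal to $C_2y_j$ on $A''$ and to $1$ off $A$. For small $\tau$ the interval $(t,t+\tau]$ contains no other reset, and
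\begin{equation}\label{barB}
w\ge C_2y_j\ \text{ everywhere},\qquad w\le2C_2y_j\ \text{ on }R=A''\times[t,t+\tau]\subset\intr N_j.
\end{equation}
We place the new resets, apart from the first, in $\intr R$. We take $N_{j+1}$ inside the union of these sets $R$, whose time intervals we keep disjoint.

\subsection*{From schemes to open sets}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Let $\Omega=(0,1)^n$, and regard functions on $\T$ as functions of $x_1$. Let $\mu_0$ be the gap found above. Choose $\zeta,\zeta_1\in C_0^\infty(\Omega)$ with values in $[0,1]$ such that $\zeta=1$ near the support of $\zeta_1$ and $\int_\Omega(1-\zeta_1)<\mu_0/4$. Fix $T$ with $T\|\Delta\zeta_1\|_1<\mu_0/8$, and take the nested schemes for this $T$. Append to all of them the free reset with value $0$ on $\T$ at time $2T$. List the free resets as $(t_i,A_i,g_i)$, $i\ge1$.

\emph{The set $E$.} Let $A_i'$ be a small neighbourhood of $A_i$. Let $\varrho_i\ge-1$ be smooth, with $\varrho_i=-1$ on $A_i$ and $\varrho_i=2$ off $A_i'$. For small $\tau_i>0$ define the hole
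\[
H_i=\big\{(x,t)\in\overline\Omega\times\R:\ x_2\ge\varrho_i(x_1)+(t-t_i)^2/\tau_i^2\big\}.
\]
It contains the points with $x_1\in A_i$ and $t=t_i$. Put $J_i=[t_i-4\tau_i,t_i+4\tau_i]$. Let $\eta_i(x_1,t)$ be a smooth cutoff which equals $1$ on $A_i'\times[t_i-3\tau_i,t_i+3\tau_i]$ and vanishes for $t\notin J_i$.

Choosing first the spatial neighbourhoods and then $\tau_i$ small, we arrange the following. The $J_i$ are disjoint, and $J_i$ avoids the time levels of $N_j$ if the $i$th reset belongs to $\Sigma_j$. Otherwise $\eta_i$ is supported in $N_j$. Further,
\begin{equation}\label{eta}
\|\partial_t\eta_i\|_1\le4|A_i|,\qquad\|\nabla\eta_i\|_2^2\le2^{-i}.
\end{equation}
If $g_i>0$, which happens only in case (B), then $\eta_i$ is supported in the set $R$ in which the reset was created. Let $\eta_0(t)$ be a smooth cutoff with $\eta_0(0)=1$ which vanishes before $N_0$ begins. Put
\begin{gather*}
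K=\Big\{(x,t)\in\overline\Omega\times\R:(x_1,t)\in\bigcap_jN_j\Big\},\qquad E=\Omega_{2T}\setminus\Big(K\cup\bigcup_iH_i\Big),\\
g=\zeta\sum_{i\ge0}g_i\eta_i.
\end{gather*}
The holes accumulate only on $K$, so $E$ is open. The function $g$ is continuous because $g_i\to0$, and it vanishes on $K$. In case (A), $g=\zeta\eta_0$, which vanishes on $\partial E\cap\{t>0\}$.

\emph{Approximate solutions.} For each free reset of $\Sigma_j$, enlarge $H_i$ to $H_i^j$ by replacing $(t-t_i)^2/\tau_i^2$ with a nonnegative step function lying below it and within $1/j$ of it. For generic step values, $\Omega_{2T}\setminus\bigcup_iH_i^j$ is a finite stack of cylinders with Lipschitz bases. Solve the Dirichlet problem with data $g$ successively in these cylinders, and extend the solution by $g$ to the holes. At each active reset of $\Sigma_j$, overwrite it on $\{x_1\in A\}$ by the first component of the reset. Call the result $\tilde u_j$, and define $\tilde v_j$ in the same way with the second component.

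These functions take values in $[0,1]$. Along a subsequence they converge locally uniformly in $E$ to weak solutions $u$ and $v$.

\emph{Boundary values on $K$.} In case (A), comparison gives $\tilde u_j,\tilde v_j\le w_j$, because the waste pulses lie in holes with zero data. By \eqref{barA}, $u,v\le b_l$ over $N_l$.

In case (B), take $w$ and $R$ as in \eqref{barB}, belonging to an active reset of $\Sigma_l$, and let $j>l$. At time $t$ the functions $\tilde u_j,\tilde v_j$ vanish over $A$. All data imposed during $[t,t+\tau]$ are at most $C_2y_l$. Comparison with $w$ gives
\begin{equation}\label{small}
\tilde u_j,\ \tilde v_j\le2C_2y_l\quad\text{over }R.
\end{equation}
So in both cases $u$ and $v$ tend to zero at $K$.

\emph{The other boundary values.} Near $t=0$ the approximations are the usual continuous solution in a cylinder. Any other $\xi_0\in\partial E\setminus K$ lies on $\partial\Omega\times\R$ or on the smooth graph bounding some $H_i$. Choose a ball $\{d\le0\}$, $d(\xi)=|\xi-\xi_1|^2-r^2$, on the far side of this surface and touching it only at $\xi_0$. Since the graph is taken in the direction $x_2$, we have $\nabla d(\xi_0)\ne0$ in both situations. For $\eps>0$ let $g_+=g(\xi_0)+\eps$ and $g_-=(g(\xi_0)-\eps)_+$, and put
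\[
W_+=\big(g_+^m+2(1-e^{-Nd})\big)^{1/m},\qquad W_-=g_-\big(2e^{-Nd}-1\big)_+^{1/k}.
\]
Fix a small cylinder about $\xi_0$ in which $g_-\le g\le g_+$ and $|\nabla d|$ is bounded below, and which contains no active resets for large $j$. For large $N$ the terms containing $N^2|\nabla d|^2$ dominate. Then $W_+$ is a supersolution and $W_-$ a subsolution in the part of the cylinder where $d\ge0$. On the boundary of the cylinder, on the near side of the surface, we also have $W_+\ge1$ and $W_-=0$. Comparison in the stack gives $W_-\le\tilde u_j,\tilde v_j\le W_+$ there. Hence $u$ and $v$ tend to $g(\xi_0)$.

\emph{The solutions differ.} Let $e(t)=\int_\Omega\zeta_1|\tilde u_j-u_j|\,dx$, so that $e(0)=0$. Active resets do not increase $e$. Outside the intervals $J_i$ belonging to $\Sigma_j$, \eqref{kato} gives $e'\le\|\Delta\zeta_1\|_1$.

To cross $J_i$, take cutoffs $\chi_1(x_1)$ and $\chi_2(x_1)$, supported off $\overline{A_i'}$ and in $\intr A_i$ respectively. We can make $\int(1-\chi_1-\chi_2)$ as small as we like by shrinking $A_i'$. By \eqref{kato}, the error with weight $\zeta_1\chi_1$ grows by $O(\tau_i)$ during $J_i$. On the support of $\zeta_1\chi_2$, both $u_j$ and $\tilde u_j$ equal $g_i$ just after time $t_i$. Each of them, paired with the constant $g_i$ in either order, satisfies \eqref{kato} there. This remains true across the boundary of the hole, since the data on the hole equal $g_i$. So the error with weight $\zeta_1\chi_2$ is $O(\tau_i)$ at the end of $J_i$.

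These bounds do not depend on $j$. We may thus choose $A_i'$ and then $\tau_i$ so that $e$ grows by less than $2^{-i}\mu_0/8$ across $J_i$. Then $e(T)\le\mu_0/4$, and the same holds for the second components. Since $\Omega\times\{T\}\subset E$, we conclude that
\[
\int_\Omega\zeta_1(u-v)(x,T)\,dx\ge\mu_0/4>0.
\]

\emph{The energies.} In case (A), let $\sigma>0$ and apply Lemma~\ref{chain1} with $h(u^m)=(u^\sigma-\eps)_+$. This function vanishes near $\partial E\cap\{t>0\}$. Integrating and letting $\eps\to0$, we get
\[
m\sigma\int_Eu^{m+\sigma-2}|\nabla u|^2\le\int_\Omega\zeta^{1+\sigma}\,dx.
\]
This is the claim with $\gamma=(m+\sigma)/2$.

In case (B), let $g^{(j)}$ consist of those terms of $g$ which belong to $\Sigma_j$, and put $G=(g^{(j)})^m$. Test with $\tilde u_j^m-G$ in each cylinder. The quantity $\int_\Omega\int_{g^{(j)}}^{\tilde u_j}(s^m-G)\,ds\,dx$ is nonnegative and starts from zero. It does not jump upwards between cylinders. Its jumps at the active resets add up to at most $(2y_j)^{m+1}L^j$. Therefore, by \eqref{eta} and \eqref{small},
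\begin{align*}
\frac12\int_{\Omega_{2T}}|\nabla\tilde u_j^m|^2&\le\frac12\int_{\Omega_{2T}}|\nabla G|^2+\int_{\Omega_{2T}}|\tilde u_j-g^{(j)}|\,|\partial_tG|+(2y_j)^{m+1}L^j\\
&\le C+C\sum_{l\ge0}y_l^{m+1}L^l.
\end{align*}
The series converges because $Lq^{m+1}\le\frac12$. Hence $\nabla u^m\in L^2(E)$. In both cases the same argument applies to $v$.
\end{proof}

\end{document}
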